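\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The two halves of the Hofer norm]{On the two halves of the Hofer norm on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polterovich asked whether the Hofer norm $\rho$ equals the sum $\rho^++\rho^-$ of its one-sided versions, and McDuff recorded that this was unknown even for $\R^2$. We show that the answer is negative for the plane and for every other symplectic surface, open or closed. For certain radial Hamiltonian diffeomorphisms we compute $\rho$ exactly, and find that $\rho/(\rho^++\rho^-)$ comes arbitrarily close to $4/3$ or exceeds it. In particular the norms of Hofer and Viterbo are different on the plane. The proof starts from Savelyev's shortening of Hamiltonian loops by foliations of holomorphic sections. We combine it with a new stability property of the Floer barcodes of parallel circles.
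\end{abstract}
\maketitle

\section{Introduction}

The Hofer length of a Hamiltonian path is a sum $L^++L^-$ of two terms, which measure the generating function from above and from below. Minimizing the sum over all paths with a given endpoint gives the Hofer norm $\rho$. Minimizing the terms separately gives seminorms $\rho^+$ and $\rho^-$. It is these seminorms that correspond to areas of Hamiltonian fibrations, and that spectral invariants estimate. So one wants to know whether anything is lost in the inequality $\rho\geq\rho^++\rho^-$.

Polterovich asked in \cite{Pol} whether equality always holds. It does hold near the identity in $\R^{2n}$ \cite{BP}, and along slow autonomous flows on weakly exact manifolds \cite{MSl,McD}. McDuff \cite{McD} showed that it fails on a blow-up of $\mathbb{CP}^2$, for a reason that involves $\pi_1(\Ham)$. She noted that she had no example on the universal cover of $\Ham$, and that the question was open even for $\R^2$ \cite[\S1.1]{McD}.

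In this note we settle the question for all surfaces. Our starting point is an idea of Savelyev \cite{Sav}. The surface fibration associated to a short loop is foliated by holomorphic sections. Interpolating linearly between its symplectic form and the flat form of the foliation then contracts the loop while keeping \emph{one} half of its length under control. We use this to produce holomorphic sections with boundary on a circle, whose energy involves only $L^-$. These sections show that a path with small $L^-$ barely moves the circle, as seen by Floer theory, even if $L^+$ is large. The new ingredient is a way to pass this information to a neighbouring circle, where it constrains the full length.

\subsection{Statements}
Let $(\Sigma,\omega)$ be a connected symplectic surface without boundary. Hamiltonian vector fields are defined by $\omega(X_K,\cdot)=-dK$. A Hamiltonian is \emph{normalized} if it has mean zero at each time, when $\Sigma$ is closed, or compact support, when $\Sigma$ is open. For normalized $K$ put
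\[
L^+(K)=\int_0^1\max K_t\,dt,\qquad L^-(K)=-\int_0^1\min K_t\,dt,
\]
and $\osc K=L^+(K)+L^-(K)$. For $\phi\in\Ham(\Sigma)$, the numbers $\rho^+(\phi)$, $\rho^-(\phi)$ and $\rho(\phi)$ are the infima of $L^+$, $L^-$ and $\osc$ over all normalized Hamiltonians generating $\phi$.

\begin{theorem}\label{thm:main}
For every $\Sigma$ and every $\epsilon>0$ there is $\phi\neq\id$ in $\Ham(\Sigma)$, supported in a disc, with
\[
\rho(\phi)\geq\left(\tfrac43-\epsilon\right)\bigl(\rho^+(\phi)+\rho^-(\phi)\bigr).
\]
\end{theorem}

The examples are explicit.

\begin{notation}\label{not}
In a Darboux chart we use polar coordinates $(r,\theta)$, with $\theta\in\R/\Z$ and $\omega=dr\wedge d\theta$. The circle of constant $r$ is denoted by $S_r$. It bounds an open disc $D(r)$ of area $r$. Fix numbers $a>0$ and $a'=a+w$ with $0<w\leq a/4$, and assume that the chart contains $S_{5a}$. A \emph{plateau of height $h$} is a smooth function $H=H(r)$ with $0\leq H\leq h$, equal to $h$ on $D(a)$, and compactly supported in $D(a')$. We say that a closed surface of area $A$ is \emph{adapted} if $A\geq20a$ and both $A/a$ and $A/a'$ are integers.
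\end{notation}

Theorem \ref{thm:main} will follow from the next result.

\begin{theorem}\label{thm:plateau}
Let $\phi$ be the time-one map of a plateau of height $h$.
\begin{enumerate}
\item Suppose that $\Sigma$ is closed and adapted, or that $\Sigma$ is open and $w/a$ is rational. If $a\leq h\leq\frac43(a-w)$, then $\rho(\phi)=h$.
\item If the chart contains $D(ka')$ for an integer $k\geq2$, then
\[
\rho^+(\phi)+\rho^-(\phi)\leq a'+h/k.
\]
\end{enumerate}
\end{theorem}

On the plane we may let $k\to\infty$. Viterbo's spectral norm $\gamma$ satisfies $\gamma\leq\rho^++\rho^-$ \cite{Vit}, so we get:

\begin{corollary}
The norms of Hofer and Viterbo on the compactly supported Hamiltonian group of $\R^2$ are different, and $\sup\rho/\gamma\geq4/3$.
\end{corollary}

The two paths used to prove part (2) lie in the compactly supported Hamiltonian group of a disc, which is contractible. So they are homotopic, and we also get examples on the universal cover, with the seminorms of \cite{McD}:

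\begin{corollary}
For every closed surface, $\widetilde\rho\neq\widetilde\rho^{\,+}+\widetilde\rho^{\,-}$ on the universal cover of $\Ham(\Sigma)$.
\end{corollary}

\subsubsection{Parallel circles}
Let $B,Y$ be transverse, Hamiltonian isotopic, contractible circles in a closed surface. Their Floer complex has a barcode. We write
\[
\beta_1(B,Y)\geq\beta_2(B,Y)\geq\cdots
\]
for the lengths of its bars, padded with zeros. The definition is recalled in Section \ref{sec:bars}. These lengths are stable under Hofer-small deformations of the circles. However, $S_a$ and $S_{a'}$ are not Hamiltonian isotopic, and a diffeomorphism may twist the annulus between them arbitrarily many times. The following estimate nevertheless does not depend on the diffeomorphism.

\begin{theorem}\label{thm:bars}
Let $\Sigma$ be closed and adapted. Let $f,g\in\Ham(\Sigma)$ be such that $fS_a$ is transverse to $gS_a$ and $fS_{a'}$ is transverse to $gS_{a'}$. Then for every $k\geq2$,
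\[
\min\{\beta_k(fS_a,gS_a),\,a\}\leq\beta_k(fS_{a'},gS_{a'})+2w .
\]
\end{theorem}

The proof uses Seidel's exact triangle \cite{Sei}, in the form found by Mak and Wu \cite{MW}, where the graph of a Dehn twist is a surgery of the diagonal. The closest earlier work is that of Biran and Cornea \cite{BC2}, who use filtered exact triangles to bound barcodes in cotangent bundles; see also \cite{She} for related uniform bounds. What we add is the observation that the twists along two parallel circles are Hofer-close, even though the circles are not Hamiltonian isotopic.

\begin{remark}
We do not claim that $4/3$ is optimal. We also do not decide whether $\rho/(\rho^++\rho^-)$ is bounded on surfaces.
\end{remark}

\section{Proof of Theorem \ref{thm:bars}}\label{sec:bars}

In this section $\Sigma$ is closed and adapted, of area $A$. We put $M=(\Sigma\times\Sigma,\,\omega\oplus-\omega)$ and let $\Delta\subset M$ be the diagonal.

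Let $R$ be the Novikov ring of series $\sum T^{x_i}$ over $\Z/2$, with $x_i\geq0$ and $x_i\to\infty$. Fix $0<\lambda<a$. Unless stated otherwise, a \emph{complex} is a finitely generated free module over $R/T^\lambda$ with a differential. For $\mu\geq0$, let $n_\mu(C)$ be the least number of generators of the module $T^\mu H(C)$.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item If multiplication by $T^\delta$ on $H(C)$ factors through $H(C')$, then $n_{\mu+\delta}(C)\leq n_\mu(C')$.
\item If $C_1,C_2,C_3$ are the terms of a short exact sequence of complexes, in any order, then $n_\mu(C_1)\leq n_\mu(C_2)+n_0(C_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R$ is a valuation ring, a finitely generated submodule of a module with $n$ generators again has $n$ generators. Also, all the kernels and images that occur below are finitely generated.

In (1), $T^{\mu+\delta}H(C)$ is contained in a quotient of $T^\mu H(C')$.

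In (2), suppose first that $H(C_2)\to H(C_1)\to H(C_3)$ is exact. Then $H(C_1)$ is generated by the image of $H(C_2)$ together with $n_0(C_3)$ further elements, and we multiply by $T^\mu$. Otherwise $H(C_3)\to H(C_1)\to H(C_2)$ is exact. Then $T^\mu H(C_1)$ maps to $T^\mu H(C_2)$, with kernel contained in the image of $H(C_3)$.
\end{proof}

We use Floer theory below the energy of bubbling, as introduced by Chekanov \cite{Che}; compare \cite{FOOO}. The ambient manifold $X$ will be $\Sigma$, $M$ or $\C\times M$. Call a Lagrangian $Y\subset X$ \emph{admissible} if it is closed or cylindrical at infinity, and every class in $H_2(X,Y;\Z)$ has area $0$ or area of absolute value at least $a$. Because $\Sigma$ is adapted, the following are admissible for $s\in\{a,a'\}$: the circle $S_s$, the torus $S_s\times S_s$, the diagonal, and their Hamiltonian images.

For a transverse admissible pair, whose ends go in different directions in the non-compact case, $CF(B,Y)$ is the complex generated by $B\cap Y$. Its differential counts holomorphic strips $u$ with weight $T^{\operatorname{area}(u)}$. Only strips of area less than $\lambda$ contribute, so no bubbling occurs. Up to homotopy equivalence the complex does not depend on the generic almost complex structure. We abbreviate $n_\mu(CF(B,Y))$ to $n_\mu(B,Y)$.

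Suppose that a compactly supported Hamiltonian $K$ moves $Y_0$ to $Y_1$ through Lagrangians $Y_t$. The \emph{continuation map} $CF(B,Y_0)\to CF(B,Y_1)$ counts strips with $u(x,0)\in B$ and $u(x,1)\in Y_{\chi(x)}$, where $\chi$ increases from $0$ to $1$. Each strip has weight $T^{e(u)}$, where
\begin{equation}\label{eq:energy}
e(u)=\int u^*\omega+\int_\R\chi'(x)\Bigl(K_{\chi(x)}(u(x,1))-\min K_{\chi(x)}\Bigr)\,dx .
\end{equation}
This energy depends only on the homotopy class of $u$ and is at least the area of $u$, so again no bubbling occurs. Up to chain homotopy, concatenation of paths corresponds to composition of maps, and a path followed by its reverse gives $T^{\osc K}\id$. By Lemma \ref{lem:alg}(1),
\begin{equation}\label{eq:stable}
n_{\mu+\osc K}(B,Y_0)\leq n_\mu(B,Y_1).
\end{equation}
The same holds in the first entry. In particular we may make pairs transverse by small Hamiltonian perturbations. This shifts $\mu$ by an arbitrarily small amount, and our inequalities leave room for it.

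Now let $B,Y\subset\Sigma$ be transverse and Hamiltonian isotopic to $S_s$, with $s\in\{a,a'\}$. Their $\Z/2$-graded Floer complex $C$ is defined over $R$ itself, because the discs of Maslov index two on $B$ and on $Y$ contribute equally to $\partial^2$ \cite{Oh}. Its Euler characteristic is zero. Gaussian elimination therefore splits it into elementary complexes
\[
E_\beta=\bigl(R\xrightarrow{T^\beta}R\bigr),\qquad 0\leq\beta\leq\infty,
\]
where $T^\infty=0$; see \cite{UZ}. The exponents are the bar lengths $\beta_i(B,Y)$. Modulo $T^\lambda$, the homology of $E_\beta$ is $(R/T^{\min(\beta,\lambda)})^2$. Hence
\begin{equation}\label{eq:count}
n_\mu(B,Y)=2\,\#\{i:\beta_i(B,Y)>\mu\}\qquad\text{for }\mu<\lambda .
\end{equation}
For the split complex structure on $M$, the complex $CF(B\times B,Y\times Y)$ is the reduction of $C\otimes C^\vee$. Moreover $E_\beta\otimes E_{\beta'}^\vee$ is a sum of two copies of $E_{\min(\beta,\beta')}$. It follows that
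\begin{equation}\label{eq:kunneth}
n_\mu(B\times B,Y\times Y)=n_\mu(B,Y)^2 .
\end{equation}

The next lemma is the version of the exact triangle that we need. The construction is that of \cite{MW}, and the estimate is of the kind studied in \cite{BCS}. We give the argument because our circles are contractible.

\begin{lemma}\label{lem:triangle}
Let $s\in\{a,a'\}$ and $\epsilon>0$. There is a smooth function $G_s(r)$, compactly supported in the chart, with $|G_s-\max(s-r,0)|<\epsilon$, whose time-one map has a graph $\Gamma_s\subset M$ with the following property. For every closed admissible $N\subset M$ transverse to $\Delta$, $\Gamma_s$ and $S_s\times S_s$,
\begin{align*}
n_{\mu+\epsilon}(N,S_s\times S_s)&\leq n_\mu(N,\Gamma_s)+n_0(N,\Delta),\\
n_{\mu+\epsilon}(N,\Gamma_s)&\leq n_\mu(N,S_s\times S_s)+n_0(N,\Delta).
\end{align*}
The same holds with the two entries exchanged.
\end{lemma}

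\begin{proof}
\emph{The cobordism.} Let $U$ be a round annulus containing $S_s$, and write $(r,\theta,r',\theta')$ for the coordinates on $U\times U$. The symplectic reduction of the hypersurface $\{r=r'\}$ is an annulus $Q$, with coordinates $r$ and $\vartheta=\theta'-\theta$. The curves $q_1=\{\vartheta=0\}$ and $q_2=\{r=s\}$ have preimages $\Delta\cap(U\times U)$ and $S_s\times S_s$. They cross once.

One of the two Lagrangian surgeries at the crossing is a curve $q_0$ with the following shape. As $r$ decreases it follows $q_1$, then runs once around $q_2$ with $\vartheta$ decreasing, and then follows $q_1$ again. Take the handle small. A $C^\infty$-small Hamiltonian isotopy turns $q_0$ into a graph $\vartheta=G_s'(r)$, with $G_s$ as in the statement and $G_s'=-1$ towards the centre of the chart. Let $Y_0\subset M$ be the preimage of $q_0$, completed by the rest of $\Delta$. The isotopy lifts to $M$, so $Y_0$ is arbitrarily Hofer-close to $\Gamma_s$.

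The trace of the surgery is a Lagrangian cobordism in $\C\times Q$, with negative end $q_0$ and positive ends $q_1,q_2$ \cite[\S6.1]{BC1}. Away from the crossing it is a union of products $\gamma_i\times q_i$, where the $\gamma_i$ are curves in $\C$. Take its preimage and complete it by $\gamma_1\times(\Delta\setminus(U\times U))$. This gives a Lagrangian cobordism $V\subset\C\times M$ with negative end $Y_0$ and positive ends $\Delta$ and $S_s\times S_s$. Since the handle is small, we may assume that $V$ projects into an arbitrarily thin strip $|\operatorname{Im}z|<\eta$, and that its ends lie over horizontal rays for $|\operatorname{Re}z|\geq1$.

We check that $V$ is admissible. It is homotopy equivalent to $\Delta$ and $S_s\times S_s$ glued along a circle, so $H_1(V)$ is generated by the two positive ends. Loops in the torus bound in $M$, while $H_1(\Delta)$ injects into $H_1(M)$. Hence every class in $H_2(\C\times M,V)$ is the sum of a class in $H_2(M,S_s\times S_s)$ and an absolute class. Its area therefore lies in $s\Z+A\Z=s\Z$.

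\emph{The complexes.} Let $\ell$ be the line $\operatorname{Re}z=2$. Cutting off a linear function of $\operatorname{Im}z$ gives a compactly supported Hamiltonian of oscillation $O(\eta)$ that moves $\ell$ to a curve $\ell'$ meeting the strip only along $\operatorname{Re}z=-2$. We compute Floer complexes with $V$ as in \cite[\S\S4--5]{BC1}. The almost complex structure is split, except for a generic perturbation over the bounded region cut out by $\ell$ and the projection of $V$. By the open mapping theorem, the projection of a Floer strip to $\C$ avoids all unbounded components of the complement of the projected Lagrangians.

All four quadrants at the crossing of $\ell'$ with the negative end are unbounded. So all strips have constant projection, and
\[
CF(\ell'\times N,V)=CF(N,Y_0).
\]
The line $\ell$ crosses the positive ends at two points, and at each of them exactly one quadrant lies in the bounded region. By orientation, a strip with nonconstant projection must start at a specified one of these points and end at the other. Thus $\mathcal C=CF(\ell\times N,V)$ is an extension, in one of the two orders, of $CF(N,\Delta)$ and $CF(N,S_s\times S_s)$.

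If $\eta$ and the perturbations are small, \eqref{eq:stable} gives
\[
n_{\mu+\epsilon}(\mathcal C)\leq n_\mu(N,\Gamma_s),\qquad n_{\mu+\epsilon}(N,\Gamma_s)\leq n_\mu(\mathcal C).
\]
Now apply Lemma \ref{lem:alg}(2). Nothing in the argument depends on the order of the entries.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $B$ be a Hamiltonian image of $S_a$ or $S_{a'}$, let $g\in\Ham(\Sigma)$, and let $\delta>w$. Whenever the pairs are transverse,
\[
n_{\mu+\delta}(B\times B,\,gS_a\times gS_a)\leq n_\mu(B\times B,\,gS_{a'}\times gS_{a'})+4 .
\]
The same holds with the two entries exchanged.
\end{lemma}

\begin{proof}
Applying $g^{-1}\times g^{-1}$, we may assume that $g=\id$. Let $B'$ be a small Hamiltonian perturbation of $B$ that meets $B$ transversely in two points, and put $N=B\times B'$. Then $N$ meets $\Delta$ in two points, so $n_0(N,\Delta)\leq2$, however complicated $B$ may be.

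The function $G_{a'}-G_a$, applied in the second factor, moves $\Gamma_a$ to $\Gamma_{a'}$. Its oscillation is at most $w+4\epsilon$. By Lemma \ref{lem:triangle} and \eqref{eq:stable},
\begin{align*}
n_{\mu+w+6\epsilon}(N,S_a\times S_a)&\leq n_{\mu+w+5\epsilon}(N,\Gamma_a)+2\\
&\leq n_{\mu+\epsilon}(N,\Gamma_{a'})+2\\
&\leq n_\mu(N,S_{a'}\times S_{a'})+4 .
\end{align*}
Take $\epsilon$ and the perturbation of $B$ small enough.
\end{proof}

We can now finish the proof of Theorem \ref{thm:bars}. Let $\mu=\beta_k(fS_{a'},gS_{a'})$. There is nothing to prove unless $\mu+2w<a$. In that case choose $\delta>w$ and $\lambda$ with $\mu+2\delta<\lambda<a$. Apply Lemma \ref{lem:parallel} once in each entry, and use \eqref{eq:kunneth} and \eqref{eq:count}:
\[
n_{\mu+2\delta}(fS_a,gS_a)^2\leq n_\mu(fS_{a'},gS_{a'})^2+8\leq4(k-1)^2+8 .
\]
For $k\geq2$ the right side is less than $(2k)^2$. By \eqref{eq:count}, $\beta_k(fS_a,gS_a)\leq\mu+2\delta$. Let $\delta\to w$. \qed

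\section{Holomorphic sections over the disc and the Hofer norm of a plateau}

Until further notice $\Sigma$ is closed and adapted, and we keep the notation of Section \ref{sec:bars}.

Let $Y_t$, $t\in[0,1]$, be a loop of embedded circles, moved by a Hamiltonian $K$ that vanishes for $t$ near $0$ and $1$. Suppose that $Y_0$ bounds a disc of area $r\leq5a$. We consider maps $v$ from the closed unit disc to $\Sigma$ that are holomorphic for a domain-dependent complex structure and satisfy $v(e^{-2\pi it})\in Y_t$. These are holomorphic sections of the trivial $\Sigma$-bundle over the disc. Such discs were used to estimate lengths of Lagrangian loops by Akveld and Salamon \cite{AS}. As in \eqref{eq:energy}, put
\begin{equation}\label{eq:disc}
e(v)=\int v^*\omega+\int_0^1\Bigl(K_t(v(e^{-2\pi it}))-\min K_t\Bigr)\,dt .
\end{equation}
This depends only on the homotopy class of $v$, and it is nonnegative when $v$ is holomorphic.

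Let $\alpha$ be a class of Maslov index $0$ with $e(\alpha)<r$. Its holomorphic representatives are automatically regular \cite[Appendix C]{MS}. A bubble would have area at least $r$, so they form a closed $1$-manifold. Let $\nu(\alpha)\in\Z/2$ be the degree of evaluation at a boundary point; it does not depend on the point. By the usual cobordism argument, $\nu(\alpha)$ is unchanged under any deformation of the data, including $r$, along which $e(\alpha)<r$. It vanishes if $e(\alpha)<0$.

If $\Sigma$ has positive genus there is at most one class of Maslov index $0$. On the sphere these classes are distinguished by their energies, which differ by multiples of $A-2r$.

The following is the standard description of the action of a loop on Floer homology \cite{HLL,CC}, truncated below the energy of bubbling.

\begin{lemma}\label{lem:loop}
Let $r\in\{a,a'\}$, and let $B$ be admissible and transverse to $Y_0$. The continuation map of the loop $Y_t$ on $CF(B,Y_0)$ is chain homotopic to multiplication by $\sum\nu(\alpha)T^{e(\alpha)}$. The sum is over the classes of Maslov index $0$ with $0\leq e(\alpha)<\lambda$.
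\end{lemma}

\begin{proof}
Degenerate the domain so that the moving part of the boundary splits off as a disc attached at the point $(0,1)$ of the strip. The energy is less than $\lambda$, so no other bubbles form, and we obtain a chain homotopy. The limiting configurations consist of a Floer strip and a disc as above, and the index of the strip and the Maslov index of the disc add up to zero. The Maslov index is even, so for generic data it is nonnegative. The index of the strip is also nonnegative. Hence the strip is constant at some $x\in B\cap Y_0$, and the disc has Maslov index $0$ and passes through $x$. Such discs are counted by $\nu$.
\end{proof}

To compute $\nu$ we need to deform a given path to a standard one without losing control of the energy. This is what Savelyev's shortening provides.

\begin{theorem}[Savelyev \cite{Sav}]\label{thm:sav}
Let $\Sigma$ be a closed surface of area $A$, and let $0<\kappa<A/2$. The space of smooth based loops in $\Ham(\Sigma)$ with $L^+<\kappa$ is contractible.
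\end{theorem}

By reversing loops, the same holds for $L^-$.

Now let $H$ be a plateau of height $h$ with $a\leq h\leq\frac43(a-w)$. Let $\phi$ be its time-one map and $m$ its mean value, so that $0<m<a$. Let $K$ be a normalized Hamiltonian generating a path $\psi_t$ from $\id$ to $\phi$, and \emph{suppose that}
\begin{equation}\label{eq:short}
\osc K<h .
\end{equation}
After reparametrizing, $K$ vanishes for $t$ near $0$ and $1$. Put
\[
b=L^-(K)-m,\qquad c=L^+(K)+m,\qquad\text{so that}\quad b+c=\osc K .
\]

\begin{lemma}\label{lem:homotopy}
For each sign $\sigma$, the path $\psi_t$ is homotopic with fixed endpoints to the flow of $H$ through paths with $L^\sigma<4a$.
\end{lemma}

\begin{proof}
Write $P$ for the given path, $P_0$ for the flow of $H$, and $\overline P_0$ for its reverse. The concatenation $P_0\overline P_0P$ has $L^\sigma=h+L^\sigma(K)<4a$. Cancelling $P_0\overline P_0$ deforms it to $P$ without increasing $L^\sigma$. On the other hand, $\overline P_0P$ is a loop with $L^\sigma<4a-L^\sigma(P_0)<A/2$. By Theorem \ref{thm:sav} it contracts through loops satisfying the same bound. This deforms the concatenation to $P_0$.
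\end{proof}

Since $\phi$ preserves every circle $S_r$, the circles $\psi_t(S_r)$ form a loop. We call it the \emph{forward} loop, and call its reverse the \emph{backward} loop.

\begin{proposition}\label{prop:discs}
For $a\leq r\leq5a$, the forward and backward loops have classes $\alpha_r$ and $\overline\alpha_r$ of Maslov index $0$, depending continuously on $r$, with
\[
e(\alpha_r)=b+H(r),\qquad e(\overline\alpha_r)=c-H(r).
\]
Moreover $b\geq0$ and $c\geq a$. If $b<a$, then $\nu(\alpha_{a'})=1$.
\end{proposition}

\begin{proof}
For the flow of $H$ the loop of circles is constant. Take the class of the constant discs and carry it along a homotopy from Lemma \ref{lem:homotopy}. By the usual invariance of the action, the quantity
\[
\int v^*\omega+\int_0^1K_t(v(e^{-2\pi it}))\,dt
\]
does not change when the path is deformed with fixed endpoints and normalized Hamiltonians. For the flow of $H$ it equals $H(r)-m$. So at each stage of the homotopy the forward class has energy $L^--m+H(r)$. In the same way the backward class has energy $L^++m-H(r)$. This gives the two formulas. The classes do not depend on the homotopy, since they are determined by their energies.

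Take $r=5a$, so that $H(r)=0$. Use the homotopy with $\sigma=-$ for the forward loop, and the one with $\sigma=+$ for the backward loop. In both cases the energy stays below $5a$, so $\nu$ is constant along the homotopy. For the flow of $H$ the holomorphic representatives have zero area, so they are exactly the constant discs. Therefore
\[
\nu(\alpha_{5a})=\nu(\overline\alpha_{5a})=1 .
\]
In particular $b=e(\alpha_{5a})\geq0$.

We now shrink the circle, keeping the path fixed. If $b<a$, then $e(\alpha_r)=b<r$ for all $r\in[a',5a]$, and so $\nu(\alpha_{a'})=1$. If we had $c<a$, then $e(\overline\alpha_r)<r$ for all $r\in[a,5a]$, and so $\nu(\overline\alpha_a)=1$. But then $e(\overline\alpha_a)=c-h<0$, which is impossible.
\end{proof}

We next look at the midpoint of the path. There the outer circle $S_{a'}$ has at most one long bar. The inner circle $S_a$ has two, one coming from each end of the path.

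\begin{proposition}\label{prop:mid}
We have $b\geq a-\frac12\osc K-2w$.
\end{proposition}

\begin{proof}
We may assume that $b<a$. Fix $\lambda$ with $\max\{b,\frac12\osc K\}<\lambda<a$. Choose $\tau\in[0,1]$ such that the two halves $K|_{[0,\tau]}$ and $K|_{[\tau,1]}$ have equal oscillation. Put $\psi=\psi_\tau$, and reparametrize so that $K$ also vanishes near $\tau$.

Choose a $C^\infty$-small $f\in\Ham(\Sigma)$ such that, for $s=a$ and $s=a'$, the circle $fS_s$ is transverse to $\psi S_s$ and meets $S_s$ transversely in exactly two points. The two thin bigons between $fS_s$ and $S_s$ have equal areas, so their contributions cancel. If $f$ is small enough, all other Floer strips have area greater than $\lambda$. Thus $F_s=CF(fS_s,S_s)$ has rank two and zero differential.

\emph{The outer circle.} Continue along the second half of the path and then along the first half. Since $\phi S_{a'}=S_{a'}$, this gives maps
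\[
CF(fS_{a'},\psi S_{a'})\longrightarrow F_{a'}\longrightarrow CF(fS_{a'},\psi S_{a'}).
\]
Their composite is the continuation map of the forward loop, with its base point moved to $\tau$. Moving the base point only rotates the domain of the discs. The class $\alpha_{a'}$ has energy $b$. Since $A\geq20a$, no other class of Maslov index $0$ has energy in $[0,\lambda)$. By Lemma \ref{lem:loop} and Proposition \ref{prop:discs}, the composite is homotopic to $T^b\id$. Lemma \ref{lem:alg}(1) gives $n_b(fS_{a'},\psi S_{a'})\leq2$, and so by \eqref{eq:count}
\begin{equation}\label{eq:outer}
\beta_2(fS_{a'},\psi S_{a'})\leq b .
\end{equation}

\emph{The inner circle.} Let $C=CF(fS_a,\psi S_a)$. The first half of the path and its reverse give maps $i_0\colon F_a\to C$ and $p_0\colon C\to F_a$. The second half and its reverse give maps $p_1\colon C\to F_a$ and $i_1\colon F_a\to C$. On homology,
\[
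p_0i_0=p_1i_1=T^{\frac12\osc K}\id .
\]
The other composites $p_1i_0$ and $p_0i_1$ are the continuation maps of the forward and backward loops of $S_a$. By Proposition \ref{prop:discs} and \eqref{eq:short},
\[
\lambda<e(\alpha_a)=b+h<4a,\qquad -2a<e(\overline\alpha_a)=c-h<0 .
\]
Adding multiples of $A-2a\geq18a$ cannot bring these numbers into $[0,\lambda)$. So both composites vanish on homology, by Lemma \ref{lem:loop}.

It follows that multiplication by $T^{\frac12\osc K}$ on $F_a\oplus F_a$ factors through $H(C)$. By Lemma \ref{lem:alg}(1), $n_\mu(C)\geq4$ whenever $\mu+\frac12\osc K<\lambda$. By \eqref{eq:count},
\begin{equation}\label{eq:inner}
\beta_2(fS_a,\psi S_a)\geq\lambda-\tfrac12\osc K .
\end{equation}

Theorem \ref{thm:bars} with $k=2$, together with \eqref{eq:outer} and \eqref{eq:inner}, gives $\lambda-\frac12\osc K\leq b+2w$. Let $\lambda\to a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plateau}]
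(1) The flow of $H$ shows that $\rho(\phi)\leq h$. Let $\Sigma$ be closed and adapted, and suppose that some $K$ generating $\phi$ satisfies \eqref{eq:short}. Propositions \ref{prop:discs} and \ref{prop:mid} give
\[
\osc K=b+c\geq2a-\tfrac12\osc K-2w .
\]
Hence $\osc K\geq\frac43(a-w)\geq h$, a contradiction.

Now let $\Sigma$ be open, and let $K$ generate $\phi$. A compact connected subsurface containing the support of $K$ and the closure of $D(5a)$ embeds symplectically in a closed surface of any sufficiently large area. Since $w/a$ is rational, we may take that surface adapted. Extending $K$ by zero and subtracting its mean does not change its oscillation. So $\osc K\geq h$ by the closed case.

(2) This is Sikorav's trick \cite{Sik}, in the commutator form of \cite{BIP}. The point is that it costs only one displacement on each side.

Put $l=\sqrt{a'}$. Identify $D(ka')$ symplectically with the rectangle $(0,kl)\times(0,l)$, with coordinates $(x,y)$, in such a way that the support of $H$ lies in the first of its $k$ squares. Cut off the function $l(l-y)$ near the boundary of the rectangle. This gives a Hamiltonian $W$ with $0\leq W\leq a'$, whose time-one map $\Theta$ carries the support of $H$ by translations through the $k$ squares in turn.

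Let $g$ be the time-one map of $H/k$, and put
\[
g_i=\Theta^{i-1}g\,\Theta^{1-i},\qquad u=\prod_{i=1}^kg_i,\qquad v=\prod_{i=1}^{k-1}g_i^{\,k-i}.
\]
The $g_i$ have disjoint supports, and
\[
v\,\Theta v^{-1}\Theta^{-1}=g_1^{k-1}g_2^{-1}\cdots g_k^{-1}.
\]
Therefore
\[
\phi=u\cdot(v\Theta v^{-1})\cdot\Theta^{-1}.
\]
The three factors are generated by compactly supported Hamiltonians with maxima at most $h/k$, $a'$ and $0$ respectively.

If $\Sigma$ is open, this gives $\rho^+(\phi)\leq a'+h/k$, and $\rho^-(\phi)=0$ because $H\geq0$. If $\Sigma$ is closed, the mean values of the three Hamiltonians add up to the mean value $m$ of $H$. Then $\rho^+(\phi)\leq a'+h/k-m$, and the flow of $H$ gives $\rho^-(\phi)\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Sigma$ is closed, let $A$ be its area. If it is open, let $A$ be the area of some Darboux disc. For a large integer $n$ take
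\[
a=\frac An,\qquad a'=\frac A{n-1},\qquad k=n-2,\qquad h=\tfrac43(a-w).
\]
There is a Darboux chart containing $D(ka')$, and both parts of Theorem \ref{thm:plateau} apply. Thus $\rho(\phi)=h$ and $\rho^+(\phi)+\rho^-(\phi)\leq a'+h/k$. Since $w/a=1/(n-1)$, the quotient $h/(a'+h/k)$ tends to $4/3$ as $n\to\infty$.
\end{proof}

\end{document}
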